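# Finite-dimensional groups with a generic derivation come from D-groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peterzil, Pillay and Point proved that every finite-dimensional group definable in an o-minimal field with a generic derivation is the group of sharp points of a definable $D$-group. We give a short, self-contained proof. It uses neither their earlier embedding theorem nor a group chunk theorem. The ambient group is cut out by one equation in a group of germs, and the $D$-structure comes from its universal property. The argument also gives an equivalence of categories.

## 1. Introduction

Let $T$ be a complete, model complete, o-minimal $L$-theory expanding the theory of real closed fields. A derivation $\partial$ on a model of $T$ is *compatible* if $\partial h(x)=Dh(x)\,\partial x$ for every $L(\emptyset)$-definable $C^1$ map $h$ on an open set. Fornasiero and Kaplan [FK] showed that the theory of models of $T$ with a compatible derivation has a model completion $T_\partial$, in the language $L_\partial=L\cup\{\partial\}$.

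Throughout, *definable* means $L$-definable with parameters, and *$\partial$-definable* means $L_\partial$-definable with parameters. The operators $\dim$ and $\operatorname{dcl}$ refer to $L$.

A set that is $\partial$-definable over a differential subfield $k$ is *finite-dimensional* if the $\operatorname{dcl}$-rank of $(a,\partial a,\partial^2a,\dots)$ over $k$ has a finite bound, as $a$ ranges over its points in a sufficiently saturated model. A *definable $D$-group* is a definable group $G$ together with a definable homomorphic section $s:G\to\tau(G)$ of its prolongation. The prolongation and the map $\nabla:G\to\tau(G)$ are recalled in §2.

**Theorem** (Peterzil–Pillay–Point [PPP2]). *Let $\Gamma$ be a finite-dimensional $\partial$-definable group in a model of $T_\partial$. Then there is a definable $D$-group $(G,s)$ such that $\Gamma$ is $\partial$-definably isomorphic to*
$$(G,s)^\partial=\{g\in G: s(g)=\nabla(g)\}.$$

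### Previous work

Algebraic $D$-groups are due to Buium [Bu]. The only proof of the Theorem that I know of is spread over two papers.

- In [PPP1], $\Gamma$ is embedded in a definable group in four stages. One builds a generically defined group, extracts a group chunk, builds a group from the chunk, and embeds $\Gamma$ in it.
- In [PPP2], a generically defined section is shown to be multiplicative on generic pairs. It is then completed by means of a proposition on subsets of groups that are generically closed under multiplication and inversion.

Point [Po] follows the same strategy for dp-minimal topological fields. Pillay, Point and Rideau-Kikuchi [PPR] prove an embedding theorem in arbitrary dimension for algebraically bounded fields, using the pregroup theorem of [HRK]. Their result does not cover general o-minimal $T$ and does not produce a $D$-structure. For general group chunk theorems see [El, OG].

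### What is new

The proof below replaces the arguments of both [PPP1] and [PPP2] for this theorem, and uses no result of either paper. There are three simplifications.

1. **No pregroup or group chunk is built.** The left translations of a group are exactly the permutations $g$ with $g(xy)=g(x)y$. We define $G$ by this equation inside a group of germs. Then $G$ is visibly a group containing $\Gamma$, and evaluating the equation at one point of $\Gamma$ shows that $G$ is definable.
2. **The section comes from a universal property** of $G$, applied to the homomorphism $\nabla$.
3. **No generic types or independent tuples are needed.** We use only that a definable property of one variable which holds on $\Gamma$ holds almost everywhere.

In §6 we recover the sharper form of the Theorem given in [PPP2]. We also prove that $(G,s)\mapsto(G,s)^\partial$ is an equivalence of categories. The separate $p$-adic and pseudofinite analogues in [PPP2] are not treated here.

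Several ingredients are familiar. Using germs of translations, and writing each group element as a product of two of them, goes back to Weil [We]. Transferring identities from $\Gamma$ to generic points is also used in [PPP1, PPR]. Lemmas 1 and 2 are variants of facts in [FK, PPP1], and Proposition 3(b) is akin to [HRK, Proposition 3.16]. All three are proved here.

## 2. Background

We work in a sufficiently saturated $(K,\partial)\models T_\partial$. This loses nothing. Once formulas are fixed for $G$, its atlas, $s$ and the isomorphism, the conclusion of the Theorem is a first-order condition on their parameters, so it descends to elementary submodels.

From o-minimality [vdD, Chapters 3, 4, 6, 7] we use $C^1$ cell decomposition, definable choice, and the basic properties of dimension. In particular, dimension is preserved by definable bijections and is definable in families.

From [FK] we use the following two facts: Lemma 4.11 there, and the axiom scheme of $T_\partial$.

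**(QE)** Every $L_\partial$-formula $\varphi(x)$ is equivalent to $\theta(x,\partial x,\dots,\partial^r x)$ for some $r$ and some $L$-formula $\theta$.

**(G)** If $U\subseteq K^m$ is definable with nonempty interior and $F:U\to K^m$ is definable, then $\partial u=F(u)$ for some $u\in U$.

### The prolongation

For a definable $C^1$ map $h$ on an open set, the map $h^\partial(u)=\partial h(u)-Dh(u)\,\partial u$ is definable [FK, Lemma 2.12]. Put
$$\tau h(u,v)=\big(h(u),\,Dh(u)v+h^\partial(u)\big).$$
A definable group $G$ has a finite definable atlas $\phi_i:V_i\to G$, with $V_i\subseteq K^m$ open, that makes it a $C^1$ group (the $C^1$ form of [Pi]). The *prolongation* $\tau(G)$ is obtained by gluing the sets $V_i\times K^m$ along the maps $\tau(\phi_j^{-1}\phi_i)$. We write its points as $[u,v]_i$. Its multiplication is $\tau$ of the multiplication of $G$, read in charts.

The shift $(u,v)\mapsto(u,v+\partial u)$ conjugates the tangent map of $h$ to $\tau h$. It therefore identifies the tangent group of $G$ with $\tau(G)$. So $\tau(G)$ is a definable group, the projection $\pi:\tau(G)\to G$ is a definable homomorphism, and the zero section becomes a homomorphism
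$$\nabla:G\to\tau(G),\qquad \nabla(\phi_i(u))=[u,\partial u]_i,\qquad \pi\circ\nabla=\mathrm{id}.$$

### Dense subsets

Let $X$ be a nonempty definable set. A definable subset of $X$ is *negligible* if its dimension is less than $\dim X$, where $\dim\emptyset=-\infty$. A property holds *almost everywhere* (a.e.) on $X$ if it holds outside a negligible set. If $P(x,y)$ is definable, then "$P(x,y)$ for almost all $x$" is a definable condition on $y$.

An arbitrary subset $S\subseteq X$ is *dense in $X$* if it meets every non-negligible definable subset of $X$. The following is then immediate.

**(D)** A definable property that holds on $S$, or just on $S$ minus a negligible set, holds a.e. on $X$. A property that holds a.e. on $X$ holds at some point of $S$.

## 3. Solution sets of differential equations

Let $A$ be a small subset of $K$ closed under $\partial$. Any finitely many parameters lie in such a set.

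**Lemma 1.** *For every $A$-definable map $h:E\to K^m$, with $E\subseteq K^n$, there is an $A$-definable map $h':E\times K^n\to K^m$ such that $\partial h(x)=h'(x,\partial x)$ for all $x\in E$.*

*Proof.* Write $h(x)=H(x,c)$, where $H$ is $\emptyset$-definable and $c$ is a tuple from $A$. Partition the domain of $H$ into finitely many $\emptyset$-definable cells, on each of which $H$ is the restriction of a $\emptyset$-definable $C^1$ map $H_i$ with open domain. When $(x,c)$ lies in the $i$-th cell, put $h'(x,v)=DH_i(x,c)\,(v,\partial c)$. Compatibility gives the claim. ∎

Call $S\subseteq K^n$ an *ODE set over $A$* if it is $\partial$-definable over $A$ and there is an $A$-definable $f:K^n\to K^n$ with $\partial x=f(x)$ for all $x\in S$.

**Lemma 2.** *Let $S$ be an ODE set over $A$, with $f$ as above.*

*(a) There is an $A$-definable set $Z$ with $S=\{x\in Z:\partial x=f(x)\}$.*

*(b) If $S\neq\emptyset$, then $S$ is a dense subset of some $A$-definable set $X$.*

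*(c) If $S'$ is an ODE set over $A$ and $\mu:S\to S'$ is $\partial$-definable over $A$, then $\mu$ is the restriction of an $A$-definable map.*

*Proof.* (a) Put $f_0(x)=x$ and $f_{j+1}(x)=f_j'(x,f(x))$, with primes as in Lemma 1. Every solution of $\partial x=f(x)$ satisfies $\partial^jx=f_j(x)$ for all $j$. Substitute these maps into the formula for $S$ given by (QE).

(b) Choose $Z$ as in (a) of least dimension $d$, and partition it into $A$-definable cells. For a cell $C$, let $p$ be a coordinate projection that maps $C$ bijectively onto an open subset of $K^{\dim C}$, and let $h$ be the inverse map. Put
$$C^*=\{x\in C: f(x)=h'(px,\,pf(x))\}.$$
Every $x\in C$ satisfies $\partial x=h'(px,\,p\,\partial x)$. Hence
$$S\cap C=\{x\in C^*:\partial(px)=pf(x)\}.$$
Let $X$ be the union of the sets $C^*$. Then $S\subseteq X\subseteq Z$, so $\dim X=d$ by minimality.

Let $E\subseteq X$ be definable of dimension $d$. For some cell $C$ we have $\dim(E\cap C^*)=\dim C=d$, so $p(E\cap C^*)$ has nonempty interior in $K^d$. By (G) it contains a point $u$ with $\partial u=pf(h(u))$; this equation is vacuous if $d=0$. Then $h(u)\in E\cap S$.

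(c) Fix $a\in S$. By Lemma 1, $A'=\operatorname{dcl}(Aa)$ is closed under $\partial$. The singleton $\{\mu(a)\}$ is an ODE set over $A'$, so by (b) it is dense in an $A'$-definable set. A singleton is dense only in itself, so $\mu(a)\in\operatorname{dcl}(Aa)$.

By saturation, there are $A$-definable maps $m_1,\dots,m_r$ such that the sets $S_i=\{a\in S:\mu(a)=m_i(a)\}$ cover $S$. By (a), $S_i=S\cap Z_i$ for some $A$-definable $Z_i$. The map equal to $m_i$ on $Z_i\setminus\bigcup_{j<i}Z_j$ extends $\mu$. ∎

## 4. The enveloping group

This section does not involve the derivation.

**Proposition 3.** *Let $X$ be a definable set and $*:X^2\to X$ a definable map. Let $\Gamma$ be a dense subset of $X$ that is a group under $*$. Then there are a definable group $G$ and a definable map $\lambda:X\to G$, restricting to an injective homomorphism on $\Gamma$, with the following properties.*

*(a) If $W$ is definable and $\lambda(\Gamma)\subseteq W\subseteq G$, then $G=W\cdot\lambda(\Gamma)$. In particular, no proper definable subgroup of $G$ contains $\lambda(\Gamma)$.*

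*(b) Let $H$ be a definable group and $\rho:\Gamma\to H$ a homomorphism. Suppose that $\rho$ agrees with a definable map $\sigma:X\to H$ at all points of $\Gamma$ outside a negligible set. Then there is a unique definable homomorphism $s:G\to H$ with $s\circ\lambda=\rho$ on $\Gamma$.*

*Proof.* **Germs.** Consider the definable bijections between subsets of $X$ with negligible complements, and identify two of them if they agree a.e. Definable bijections preserve dimension, so these classes form a group $B$ under composition. For the same reason, if $g\in B$ and $P(x)$ holds a.e., then $P(g(x))$ holds a.e. We use this substitution rule freely.

Let $X_1$ be the set of $b\in X$ for which there is $c\in X$ such that
$$c*(b*x)=x\quad\text{and}\quad b*(c*x)=x\qquad\text{for almost all }x.$$
This set is definable and contains $\Gamma$, so it contains almost every point of $X$. For $b\in X_1$, the map $x\mapsto b*x$ is a bijection from the solution set of the first equation onto that of the second. It therefore defines an element $\ell_b\in B$.

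Any equation between products of elements $\ell_b$ is a definable condition on the subscripts, since it says that two iterated $*$-products agree a.e.

By (D), $\ell_a\ell_b=\ell_{a*b}$ for $a,b\in\Gamma$. If $a\in\Gamma$ and $\ell_a=1$, then (D) gives $x\in\Gamma$ with $a*x=x$, so $a=1$. Thus $a\mapsto\ell_a$ embeds $\Gamma$ in $B$.

**The group.** Define
$$G=\{g\in B:\ g\,\ell_x=\ell_{g(x)}\ \text{ for almost all }x\}.$$
This is a subgroup of $B$. Indeed, for $g,h\in G$ we have $gh\,\ell_x=g\,\ell_{h(x)}=\ell_{gh(x)}$ a.e., and substituting $g^{-1}(x)$ for $x$ in the equation for $g$ gives the equation for $g^{-1}$.

The set $Y=\{b\in X_1:\ell_b\in G\}$ is definable. It contains $\Gamma$: for $a\in\Gamma$, the equation $\ell_a\ell_x=\ell_{a*x}$ holds for all $x\in\Gamma$, and hence a.e.

**Definability.** Let $g\in G$. By (D) there is $a\in\Gamma$ such that $b=g(a)$ lies in $X_1$ and $g\,\ell_a=\ell_b$. Then $b\in Y$ and $g=\ell_b\,\ell_{a^{-1}}$. So the map
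$$Y^2\to G,\qquad (b,c)\mapsto\ell_b\ell_c$$
is onto. Equality and multiplication in $G$ pull back to definable relations. By definable choice we may pick one pair $(b,c)$ for each $g\in G$. This makes $G$ a definable group, and each $g$ is represented by $g(x)=b*(c*x)$, definably in $(g,x)$.

Put $\lambda(x)=\ell_x$ for $x\in Y$, and $\lambda(x)=1$ otherwise. This map is definable.

**Proof of (a).** The definable property "$x\in Y$ and $\ell_x\in W$" holds on $\Gamma$, and hence a.e. So for $g\in G$ we have $g\,\ell_x=\ell_{g(x)}\in W$ a.e. By (D) this holds for some $x\in\Gamma$, whence $g\in W\cdot\lambda(\Gamma)$.

**Proof of (b).** The set
$$R=\{(g,h)\in G\times H:\ \sigma(g(x))=h\,\sigma(x)\ \text{ for almost all }x\}$$
is definable, and it is a subgroup by the same computation as for $G$. In a pair $(g,h)\in R$, the element $h$ is determined by $g$.

For $a\in\Gamma$, the equation $\sigma(a*x)=\rho(a)\sigma(x)$ holds for all $x\in\Gamma$ outside a negligible set. By (D), $(\ell_a,\rho(a))\in R$. So the projection of $R$ to $G$ is a definable subgroup containing $\lambda(\Gamma)$, and it equals $G$ by (a). Thus $R$ is the graph of the required homomorphism. Uniqueness follows from (a), applied to the equalizer of two such homomorphisms. ∎

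## 5. Proof of the Theorem

Let $\Gamma$ be finite-dimensional and $\partial$-definable over a small differential subfield $k$.

**Step 1: the group $G$.** Write $J_r(x)=(x,\partial x,\dots,\partial^rx)$. For $a\in\Gamma$, the ranks of the tuples $J_r(a)$ over $k$ are bounded. So $a$ satisfies an equation
$$\partial^rx=F(J_{r-1}(x))$$
with $r\geq1$ and $F$ a $k$-definable map. By Lemma 1, this equation implies an equation $\partial^{r+1}x=F^+(J_r(x))$ of the same form.

By saturation, finitely many such equations cover $\Gamma$. After differentiating, we may assume that they all have the same order $N$, say $\partial^Nx=F_i(J_{N-1}(x))$. For $a\in\Gamma$, the least $i$ such that $a$ satisfies the $i$-th equation is a $k$-definable function of the tuple $J_N(a)$. Hence so is $\partial^{N+1}a=F_i^+(J_N(a))$. Thus $J_N(\Gamma)$ is an ODE set.

Replacing $\Gamma$ by its isomorphic copy $J_N(\Gamma)$, we may assume that $\partial x=f(x)$ on $\Gamma$ for a definable map $f$. By Lemma 2(b), $\Gamma$ is dense in a definable set $X$. By Lemma 2(c), applied to the ODE set $\Gamma^2$, multiplication on $\Gamma$ is the restriction of a definable map $*$ on $X^2$. We redefine $*$ to take the value $1\in\Gamma$ wherever its value is not in $X$. Proposition 3 now gives $G$ and $\lambda$.

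**Step 2: the section $s$.** Put $h_i=\phi_i^{-1}\circ\lambda$, where the $\phi_i$ are the charts of $G$. For $x\in X$, take the least $i$ for which $h_i(x)$ is defined, and put
$$\sigma(x)=\big[h_i(x),\ h_i'(x,f(x))\big]_i\in\tau(G).$$
The map $\sigma$ is definable. By Lemma 1, it agrees on $\Gamma$ with the homomorphism $\nabla\circ\lambda$. Proposition 3(b) gives a definable homomorphism $s:G\to\tau(G)$ that agrees with $\nabla$ on $\lambda(\Gamma)$.

The definable subgroup $\{g\in G:\pi(s(g))=g\}$ contains $\lambda(\Gamma)$, so it equals $G$. Thus $(G,s)$ is a definable $D$-group, and $\lambda(\Gamma)$ is contained in the subgroup $(G,s)^\partial$.

**Step 3: equality.** For $g\in G$, take the least $i$ such that $g=\phi_i(u)$ for some $u$. Write $s(g)=[u,v]_i$ and put $f_G(g)=\phi_i'(u,v)$. The map $f_G$ is definable. If $g\in(G,s)^\partial$, then $v=\partial u$, so $\partial g=f_G(g)$.

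Lemma 2(a), applied to $\lambda(\Gamma)$ and $f_G$, therefore gives a definable $W\subseteq G$ with
$$\lambda(\Gamma)=W\cap(G,s)^\partial.$$
Let $g\in(G,s)^\partial$. By Proposition 3(a), $g=w\,\lambda(a)$ with $w\in W$ and $a\in\Gamma$. Then $w=g\,\lambda(a)^{-1}$ lies in $W\cap(G,s)^\partial=\lambda(\Gamma)$, and so $g\in\lambda(\Gamma)$.

Hence $\lambda$ restricts to a $\partial$-definable isomorphism $\Gamma\to(G,s)^\partial$. ∎

## 6. Two complements

Suppose that in Proposition 3 the pair $(X,*)$ is already a group. Then $Y=X$, and $\lambda$ is an injective homomorphism on all of $X$. It is onto by (a). So in this case we may take $G=X$ and $\lambda=\mathrm{id}$.

This gives the sharper form of the Theorem in [PPP2], where the ambient group is prescribed. A point of a $k$-definable set $G$ is *generic over $k$* if it lies in no negligible $k$-definable subset of $G$.

**Corollary 4.** *Let $k$ be a small differential subfield, $G$ a $k$-definable group, and $\Gamma\le G$ a subgroup that is $\partial$-definable over $k$. Suppose that:*

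*(i) every generic $L$-type of $G$ over $k$ is realized in $\Gamma$;*

*(ii) there is a $k$-definable map $f$ with $\partial a=f(a)$ for all $a\in\Gamma$ that are generic in $G$ over $k$.*

*Then $\Gamma=(G,s)^\partial$ for a unique definable homomorphic section $s:G\to\tau(G)$.*

*Proof.* By (ii) and saturation, there is a negligible $k$-definable $E\subseteq G$ such that $\partial x=f(x)$ on $\Gamma\setminus E$. This set is nonempty by (i). By Lemma 2(b), it is dense in a $k$-definable set $X$, which we may intersect with $G$. By (i), $X$ contains every generic point of $G$ over $k$, so $G\setminus X$ is negligible. Thus $\Gamma$ is dense in $G$.

Now apply Steps 2 and 3 with $\lambda=\mathrm{id}_G$. The map $\sigma$ of Step 2 agrees with $\nabla$ on $\Gamma\setminus E$, which is all that Proposition 3(b) requires. That proposition also gives uniqueness. ∎

A *morphism* $(G,s)\to(H,t)$ of definable $D$-groups is a definable homomorphism $\varphi:G\to H$ with $\tau\varphi\circ s=t\circ\varphi$. Here $\tau\varphi$ is defined in charts. This makes sense because a definable homomorphism is $C^1$ near some point, and hence everywhere by translation. Since $\tau\varphi\circ\nabla=\nabla\circ\varphi$, a morphism maps $(G,s)^\partial$ into $(H,t)^\partial$.

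**Corollary 5.** *The functor $(G,s)\mapsto(G,s)^\partial$ is an equivalence from the category of definable $D$-groups to the category of finite-dimensional $\partial$-definable groups with $\partial$-definable homomorphisms.*

*Proof.* As in Step 3, $(G,s)^\partial$ is an ODE set, so it is finite-dimensional by Lemma 1. In each chart it is the solution set of an equation $\partial u=F(u)$ with $F$ definable, so it is dense in $G$ by (G).

Let $\rho:(G,s)^\partial\to(H,t)^\partial$ be a $\partial$-definable homomorphism. By Lemma 2(c), it is the restriction of a definable map, which we may take to go from $G$ to $H$. By Proposition 3(b), $\rho$ extends to a unique definable homomorphism $\varphi:G\to H$. The definable homomorphisms $\tau\varphi\circ s$ and $t\circ\varphi$ both equal $\nabla\circ\rho$ on $(G,s)^\partial$, so they coincide by Proposition 3(a).

Thus the functor is fully faithful. It is essentially surjective by the Theorem. ∎

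## References

[Bu] A. Buium, *Differential Algebraic Groups of Finite Dimension*, Lecture Notes in Math. 1506, Springer, 1992.

[vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

[El] P. E. Eleftheriou, *Groups definable in weakly o-minimal non-valuational structures*, arXiv:2001.08209.

[FK] A. Fornasiero and E. Kaplan, *Generic derivations on o-minimal structures*, J. Math. Log. 21 (2021), 2150007; arXiv:1905.07298.

[HRK] E. Hrushovski and S. Rideau-Kikuchi, *Valued fields, metastable groups*, Selecta Math. (N.S.) 25 (2019).

[OG] R. O'Gorman, *Group chunks in model theory and algebraic geometry*, arXiv:2607.20824.

[PPP1] Y. Peterzil, A. Pillay and F. Point, *On definable groups in real closed fields with a generic derivation, and related structures*, arXiv:2208.08293.

[PPP2] Y. Peterzil, A. Pillay and F. Point, *On definable groups and D-groups in certain fields with a generic derivation*, Canad. J. Math. 77 (2025), 459–480; arXiv:2305.16747.

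[Pi] A. Pillay, *On groups and fields definable in o-minimal structures*, J. Pure Appl. Algebra 53 (1988), 239–255.

[PPR] A. Pillay, F. Point and S. Rideau-Kikuchi, *On groups definable in geometric fields with generic derivations*, arXiv:2503.13242.

[Po] F. Point, *On definable groups in dp-minimal topological fields equipped with a generic derivation*, arXiv:2505.07044.

[We] A. Weil, *On algebraic groups of transformations*, Amer. J. Math. 77 (1955), 355–391.
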